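\documentclass[11pt,twoside]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\liez}{\mathfrak{z}}
\newcommand{\st}{\;|\;}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
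\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Connectedness of Higgs bundle moduli]
{A short proof of the connectedness of Higgs bundle moduli for complex
reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Garc\'ia-Prada and Oliveira that
the moduli space of $G$-Higgs bundles of a fixed topological class, over a
compact Riemann surface of genus at least two, is non-empty and connected.
Here $G$ is any complex reductive group, connected or not. The proof
compares two elementary bounds for the dimension of the linear span of the
nilpotent Higgs fields on a bundle. It shows that the moduli space is in
fact irreducible.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact Riemann surface of genus $g\geq 2$ and let $G$ be a
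complex reductive Lie group, possibly disconnected. The moduli space
$\M_G$ of $G$-Higgs bundles over $X$ is the disjoint union of subspaces
$\M_G(c)$, one for each topological class $c$ of principal $G$-bundles.
Garc\'ia-Prada and Oliveira \cite[Theorem 1.1]{GO} proved, by the Morse
theoretic method of Hitchin \cite{Hi}, that these subspaces are the
connected components. The purpose of this paper is to give a simpler
proof, which also yields irreducibility (see Theorem \ref{thm:main}).

\begin{theorem}\label{thm:intro}
For every complex reductive Lie group $G$ and every topological class $c$,
the space $\M_G(c)$ is non-empty and irreducible, and hence connected.
\end{theorem}

By non-abelian Hodge theory, this also counts the components of the
$G$-character variety of $X$ (Corollary \ref{cor:character}).

For connected $G$ there are several other proofs, which are discussed in
Remark \ref{rmk:earlier}. The closest to ours is that of Beilinson and
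Drinfeld \cite{BD}, and we follow their strategy: a dimension count shows
that the bundles with non-central infinitesimal automorphisms are too rare
to carry a component of the space of Higgs bundles. The difficulty lies in
proving that they are so rare, and this is the step that we simplify.

To a $G$-bundle $E$ we attach the semisimple part $V$ of its adjoint
bundle, and the vector space $N(E)$ spanned by the nilpotent Higgs fields
on $E$. If $E$ is the generic member of a subvariety $Z$ of a complete
family of bundles, and $h^0(V)>0$, we show that
\[
h^0(V)<\dim N(E)\leq\codim Z.
\]
The first inequality is an application of Riemann--Roch. The second holds
because a strictly upper triangular matrix has trace zero. Together they
give irreducibility, and the second alone gives non-emptiness. Both are
proved on the Lie algebra bundle $V$, so the components of $G$ play no
role in them.

Besides textbook material, we use two foundational results: the existence
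of the moduli space, and the existence of complete families of bundles.
They are stated in Section \ref{section:moduli}.

\section{$G$-Higgs bundles and topological classes}

We regard $X$ as a smooth projective curve, with canonical bundle $K$, and
$G$ as a linear algebraic group with reductive identity component $G_0$.
By GAGA, holomorphic $G$-bundles on $X$ are the same as algebraic ones.
Write $E(W)$ for the vector bundle associated to a $G$-bundle $E$ and a
representation $W$, and $\ad(E)=E(\lieg)$, where $\lieg$ is the Lie
algebra of $G$.

\begin{definition}
A \emph{$G$-Higgs bundle} $(E,\varphi)$ consists of a holomorphic
principal $G$-bundle $E$ on $X$ and a \emph{Higgs field}
$\varphi\in H^0(\ad(E)\otimes K)$.
\end{definition}

The splitting $\lieg=\liez\oplus\lieg_{ss}$ into centre and semisimple
part is $G$-invariant, so
\[
\ad(E)=E(\liez)\oplus V,\qquad V=E(\lieg_{ss}).
\]
Put $n=\dim\lieg_{ss}=\rk V$. The Killing form $\tr(\ad u\circ\ad v)$ is
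invariant under every automorphism of $\lieg_{ss}$. It therefore
identifies $V$ with $V^*$, and $\deg V=0$.

The \emph{topological class} of $(E,\varphi)$ is the isomorphism class of
$E$ as a continuous, or equivalently $C^\infty$, bundle. For connected $G$
these classes are indexed by $\pi_1G$ \cite[Proposition 5.1]{Ra}, but we
shall not need to classify them. Fix a class $c$ and a $C^\infty$ bundle
$\EE$ in it. There is no integrability condition on a Riemann surface, so
the holomorphic structures on $\EE$ form a non-empty affine space $\cA$
over $\Omega^{0,1}(X,\ad(\EE))$. We give it the $C^\infty$ topology.

\section{Semistability and moduli spaces}\label{section:moduli}

\subsection{Semistability}

A one-parameter subgroup $\lambda:\CC^*\to[G_0,G_0]$ determines the
parabolic subgroup
\[
P_\lambda=\{h\in G\st\lambda(t)h\lambda(t)^{-1}
\text{ has a limit as }t\to\infty\}.
\]
For each $j\in\Z$, this group preserves the sum of the weight spaces of
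$\lambda$ in $\lieg_{ss}$ with weight at most $j$. A holomorphic reduction
$E_\sigma$ of $E$ to $P_\lambda$ thus gives an increasing filtration of
$V$ by subbundles $F_j$, with $F_j^\perp=F_{-j-1}$. The degree of the
reduction, for the antidominant character dual to $\lambda$ under the
Killing form, is
\begin{equation}\label{eq:degree}
\deg(\sigma,\lambda)=\sum_j j\deg(F_j/F_{j-1})=-\sum_j\deg F_j .
\end{equation}

\begin{definition}\label{def:semistable}
A $G$-Higgs bundle $(E,\varphi)$ is \emph{semistable} if
$\deg(\sigma,\lambda)\geq 0$ for all $\lambda$ and $\sigma$ as above with
$\varphi\in H^0(\ad(E_\sigma)\otimes K)$.
\end{definition}

\begin{remark}
This is the parameter-free form of the condition, as in \cite{Ra}; compare
\cite[Remark 3.2]{GO}. In the form with a parameter $\alpha$, central
directions are tested too, and $\alpha$ is chosen to cancel their degrees,
which are topological. For disconnected $G$ one must then read $\alpha$ as
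a flat section of $E(\liez)$, or equivalently first reduce $E$ to the open
subgroup fixing a value of that section. Otherwise, for instance, the
$\mathrm{O}(2,\CC)$-bundles $L\oplus L^{-1}$ with $\deg L\neq0$ would all
be excluded. The precise form of Definition \ref{def:semistable} matters
below only for non-emptiness.
\end{remark}

As in \cite[\S 3.1]{GO}, $\M_G(c)$ denotes the quasi-projective moduli
space of semistable $G$-Higgs bundles of class $c$, given by Schmitt's
construction (see \cite{Sch}, and Remark 2.7.5.4 there for disconnected
groups). We use only the following properties, which are part of the
construction.
\begin{enumerate}
\item[(M1)] Every point of $\M_G(c)$ is represented by a semistable
$G$-Higgs bundle of class $c$.
\item[(M2)] In an algebraic family of $G$-Higgs bundles of class $c$
parametrized by a variety $Y$, the semistable members form a Zariski open
subset $Y^{ss}$, and the classifying map $Y^{ss}\to\M_G(c)$ is a morphism.
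\end{enumerate}

\subsection{Deformation theory}

\begin{definition}
A \emph{complete family} is a smooth irreducible affine variety $B$
together with a $G$-bundle $\cE$ on $B\times X$ whose Kodaira--Spencer map
$T_B\to R^1p_*\ad(\cE)$ is surjective, where $p:B\times X\to B$ is the
projection.
\end{definition}

Write $E_b$ and $V_b$ for the bundles at a point $b$. The $E_b$ all have
the same topological class. Since $R^1p_*$ commutes with base change,
$T_bB\to H^1(\ad(E_b))$ is surjective at every geometric point $b$.

\emph{Every $G$-bundle is a member of a complete family.} Indeed, for any
smooth affine group $G$, the stack of $G$-bundles on $X$ is algebraic,
smooth and locally of finite type \cite[Proposition 1]{He}, and we may
take a connected affine open subset of a smooth atlas.

Let $B$ be a complete family of class $c$, and let $\cA_B\subset\cA$ be
the set of holomorphic structures isomorphic to some $E_b$. The following
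is a standard form of completeness (cf.\ \cite[\S 14]{AB}).

\begin{proposition}\label{prop:open}
The set $\cA_B$ is open in $\cA$. If it meets $\cA_{B'}$, for another
complete family $B'$, then there is an open ball in $B$ all of whose
members occur in $B'$.
\end{proposition}

\begin{proof}
Let $A\in\cA_B$ be isomorphic to $E_b$. Trivialize the family smoothly
over a small ball $\Delta$ around $b$, so that it is given by a smooth map
$a:\Delta\to\cA$ with $a(b)=A$. Consider $(u,t)\mapsto u\cdot a(t)$, where
$t\in\Delta$ and $u$ is a gauge transformation of Sobolev class $L^2_2$,
as a map to the $L^2_1$ completion of $\cA$. Its derivative at $(1,b)$ is
$(\xi,v)\mapsto-\bar\partial_A\xi+da(v)$. This is onto, because $da$
induces the Kodaira--Spencer map to the cokernel of $\bar\partial_A$. By
the implicit function theorem, the image contains a neighbourhood of $A$.
A gauge transformation between smooth structures is smooth, so $\cA_B$ is
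open. For the second claim, choose $A\in\cA_B\cap\cA_{B'}$ and take a ball
in $a^{-1}(\cA_{B'})$.
\end{proof}

\section{The span of the nilpotent Higgs fields}\label{section:span}

Let $k\supset\CC$ be an algebraically closed field and let $E$ be a
$G$-bundle on the curve $X_k$. Call a section $\psi$ of $V$, or of
$V\otimes K$, \emph{nilpotent} if $(\ad\psi)^n=0$. Let
\[
N(E)\subset H^0(V\otimes K)
\]
be the $k$-linear span of the nilpotent sections.

\subsection{The lower bound}

\begin{proposition}\label{prop:lower}
If $h^0(V)>0$, then $\dim N(E)>h^0(V)$.
\end{proposition}

\begin{proof}
Let $S=H^0(V)$. For $s\in S$, the characteristic polynomial of $\ad s$ is
constant along the curve. As $\ad s$ is skew for the Killing form, its
non-zero eigenvalues come in pairs $\pm\mu$. Let $2r$ be the largest
number of non-zero eigenvalues, counted with multiplicity, that occurs for
$s\in S$. There are then polynomials $a_1,\dots,a_r$ on $S$ such that
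\begin{equation}\label{eq:charpoly}
\det(x-\ad s)=x^n+a_1(s)x^{n-2}+\dots+a_r(s)x^{n-2r}
\quad\text{for all }s\in S.
\end{equation}
Since $g\geq 2$, we can fix linearly independent
$\omega,\omega'\in H^0(K)$.

Suppose that $r=0$. Every $s\in S$ is nilpotent, so $N(E)$ contains
$S\omega$ and $S\omega'$, both of dimension $h^0(V)$. These subspaces are
distinct, for otherwise multiplication by the non-constant function
$\omega'/\omega$ would preserve $S$ and have an eigenvector in it. This
proves the claim.

Suppose that $r>0$, and choose $s$ with $a_r(s)\neq0$. Decompose
$V=\bigoplus_\mu V^\mu$ into generalized eigenbundles of $\ad s$. The
bundle $V'=\bigoplus_{\mu\neq0}V^\mu$ has rank $2r$ and is self-dual,
because the Killing form pairs $V^\mu$ with $V^{-\mu}$. Riemann--Roch and
Serre duality give
\[
h^0(V'\otimes K)=h^0(V')+2r(g-1).
\]
Since $[V^\mu,V^\nu]\subset V^{\mu+\nu}$, all sections of $V^\mu\otimes K$
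are nilpotent when $\mu\neq0$. Hence $H^0(V'\otimes K)\subset N(E)$.

By \eqref{eq:charpoly}, the nilpotent elements of $H^0(V^0)$ form a
non-empty subvariety defined by $r$ equations. Their span $U$ therefore
has dimension at least $h^0(V^0)-r$. As $N(E)$ contains
$U\omega\oplus H^0(V'\otimes K)$, we get
\[
\dim N(E)\geq h^0(V^0)-r+h^0(V')+2r(g-1)=h^0(V)+(2g-3)r>h^0(V).\qedhere
\]
\end{proof}

\subsection{The upper bound}

Let $B$ be a complete family and $Z\subset B$ an irreducible locally
closed subvariety. Take for $k$ an algebraic closure of $\CC(Z)$, and let
$z\in B(k)$ be the corresponding geometric generic point of $Z$.

\begin{proposition}\label{prop:upper}
We have $\dim N(E_z)\leq\codim_BZ$.
\end{proposition}

\begin{proof}
Write $V=V_z$. The tangent space $T=\Der_\CC(\cO(B),k)$ at $z$ has
dimension $\dim B$ over $k$, and contains $\Der_\CC(k,k)$ as a subspace of
dimension $\dim Z$. The component $\kappa:T\to H^1(V)$ of the
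Kodaira--Spencer map is surjective. By Serre duality, its transpose embeds
$H^0(V\otimes K)$ in $T^*$, sending $\psi$ to the linear form
\[
\delta\longmapsto\tr(\ad\psi\circ\ad\kappa(\delta))\in H^1(X_k,K)\cong k.
\]
It suffices to show that this form vanishes on $\Der_\CC(k,k)$ when $\psi$
is nilpotent.

A $\CC$-derivation $\delta$ of $k$ acts on the structure sheaf of $X_k$,
killing the functions that come from $X$. The first order deformation of
$V$ in the direction $\delta$ is its pull-back by $1+\varepsilon\delta$,
where $\varepsilon^2=0$. So if $h_{ij}$ are the transition matrices of $V$
in \emph{any} system of local frames, those of the deformation are
$h_{ij}+\varepsilon\delta(h_{ij})$, and the class
$\ad\kappa(\delta)\in H^1(\End V)$ is represented by the cocycle
$\delta(h_{ij})h_{ij}^{-1}$.

Let $\psi$ be nilpotent. The kernels of the powers of $\ad\psi$ are
saturated subsheaves on a smooth curve, so they filter $V$ by subbundles.
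Choose the frames adapted to this filtration. Then the $h_{ij}$, and hence
the $\delta(h_{ij})h_{ij}^{-1}$, are block upper triangular, while
$\ad\psi$ is strictly block upper triangular. The product has trace zero.
\end{proof}

\section{Connected components}

\subsection{Higgs fields on a complete family}

Given a complete family $B$, let
\[
Y_B=\{(b,\varphi)\st b\in B,\ \varphi\in H^0(\ad(E_b)\otimes K)\}.
\]

\begin{proposition}\label{prop:irreducible}
The set $Y_B$ is an irreducible variety, over which the pairs
$(E_b,\varphi)$ form an algebraic family.
\end{proposition}

\begin{proof}
Consider first the set $Y'$ of pairs with
$\varphi\in H^0(V_b\otimes K)$. Take an effective divisor $D$ on $X$ so
large that $H^1(V_b\otimes K(D))=0$ for all $b$. The restriction maps
\[
H^0(V_b\otimes K(D))\longrightarrow H^0(V_b\otimes K(D)|_D)
\]
form a homomorphism $W_0\to W_1$ of vector bundles on $B$, with
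$\rk W_0-\rk W_1=\chi(V_b\otimes K)=n(g-1)$. The set $Y'$ is its zero
locus in the total space of $W_0$, and carries a tautological Higgs field.
It is locally defined by $\rk W_1$ equations, so each of its irreducible
components has dimension at least
\[
d=\dim B+n(g-1).
\]

By semicontinuity, the sets $B_m=\{b\st h^0(V_b)=m\}$ form a finite
partition of $B$ into locally closed subsets, with $B_0$ open. For $m>0$,
Propositions \ref{prop:lower} and \ref{prop:upper} show that every
irreducible component of $B_m$ has codimension greater than $m$. The
fibres of $Y'$ over $B_m$ have dimension $n(g-1)+m$. So the part of $Y'$
over $B\setminus B_0$ has dimension less than $d$, and contains no
component of $Y'$. The part over $B_0$ is therefore dense. It is a vector
bundle over $B_0$, so $Y'$ is irreducible.

Finally, $E_b(\liez)$ is associated to the finite covering
$E_b/G_0\to X$, whose isomorphism class does not depend on $b$. The spaces
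$H^0(E_b(\liez)\otimes K)$ thus have constant dimension and form a vector
bundle on $B$. Its pull-back to $Y'$ is $Y_B$.
\end{proof}

\subsection{Non-emptiness}

The next argument is the usual one showing that very stable bundles are
stable \cite{La,BR}.

\begin{proposition}\label{prop:nonempty}
Every complete family $B$ has a member $E$ such that $(E,0)$ is
semistable.
\end{proposition}

\begin{proof}
The pairs $(b,\psi)$ with $\psi$ nilpotent and non-zero form a locally
closed subset of $Y'$. Its image in $B$ is constructible and, by
Proposition \ref{prop:upper} with $Z=B$, misses the generic point. Hence
$N(E)=0$ for some $E=E_b$ with $b\in B(\CC)$.

Let $F_j\subset V$ be the filtration given by a reduction $\sigma$ of $E$
to some $P_\lambda$. For $j<0$, the sections of $F_j\otimes K$ are
nilpotent, hence zero. Riemann--Roch gives $\deg F_j+(g-1)\rk F_j\leq0$,
so $\deg F_j\leq 0$. For $j\geq0$ we have $V/F_j\cong F_{-j-1}^*$, so
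$\deg F_j=\deg F_{-j-1}\leq0$ as well. By \eqref{eq:degree},
$\deg(\sigma,\lambda)\geq0$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $G$ be a complex reductive Lie group. For every topological class $c$,
the space $\M_G(c)$ is non-empty, irreducible and connected. The connected
components of $\M_G$ therefore correspond bijectively to the topological
classes of $G$-bundles on $X$, and so to the elements of $\pi_1G$ when $G$
is connected.
\end{theorem}

\begin{proof}
For a complete family $B$ of class $c$, let $M_B\subset\M_G(c)$ be the
Zariski closure of the image of $Y_B^{ss}$. It is non-empty and
irreducible, by (M2) and Propositions \ref{prop:irreducible} and
\ref{prop:nonempty}.

Suppose that $\cA_B$ meets $\cA_{B'}$, and let $\Delta\subset B$ be a ball
as in Proposition \ref{prop:open}. The part of $Y_B$ over $\Delta$ is
non-empty and open in the classical topology, hence Zariski dense. Its
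semistable points are thus Zariski dense in $Y_B^{ss}$, and they map to
$M_{B'}$. So $M_B\subset M_{B'}$ and, by symmetry, $M_B=M_{B'}$.

The non-empty open sets $\cA_B$ cover the connected space $\cA$, so all
the $M_B$ coincide. By (M1) they cover $\M_G(c)$, which is therefore
non-empty and irreducible. An irreducible complex variety is connected in
the classical topology.
\end{proof}

Let $\Gamma$ be the central extension of $\pi_1X$ by $\Z$ in which the
product of commutators $\prod_{i=1}^g[a_i,b_i]$ of the standard generators
generates $\Z$, and put $\Gamma_\RR=\RR\times_\Z\Gamma$. The
\emph{character variety} $\cR_G$ is the space of conjugacy classes of
continuous reductive representations $\Gamma_\RR\to G$ which send $\RR$
into the centre of $G_0$. The non-abelian Hodge correspondence is a
homeomorphism $\M_G\cong\cR_G$ which preserves topological classes (see
\cite[\S 5]{GO} and \cite{Hi,Si,GGM}). Exactly as in \cite{GO}, it
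transfers the result to the subspaces $\cR_G(c)$ of representations of
class $c$.

\begin{corollary}\label{cor:character}
For every $G$ and $c$, the space $\cR_G(c)$ is non-empty and connected.
These spaces are the connected components of $\cR_G$.
\end{corollary}

\begin{remark}\label{rmk:earlier}\mbox{}
\begin{enumerate}
\item The only earlier proof we know for disconnected groups is that of
\cite{GO}. It uses the Hitchin--Kobayashi correspondence, the properness
of the Hitchin function and the Hessian criterion for its local minima. It
treats the stable non-simple and the strictly polystable points by two
reductions of structure group, and it obtains non-emptiness from
Hermitian--Einstein connections. None of this is needed for Theorem
\ref{thm:main}.

\item For connected semisimple $G$, Corollary \ref{cor:character} is due
to Li \cite{Li}. Ho and Liu extended his result to representations of
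$\pi_1X$ in connected reductive groups in the appendix to \cite{LR}. For
such groups, the count of components of $\M_G$ also follows from the study
of the generic Hitchin fibre by Donagi and Pantev \cite{DP}.

\item For connected semisimple $G$, the estimate $\codim B_m>m$ is the
theorem of Beilinson and Drinfeld that the stack of $G$-bundles is
\emph{very good} \cite[\S 2.10.5]{BD}; see also the account in \cite{BKV}.
The dimension count in Proposition \ref{prop:irreducible} is theirs
\cite[\S 1.1]{BD}, and Fringuelli \cite[\S 2.1]{Fr} extends it to
connected reductive groups. Irreducibility is thus known for connected
$G$. The ideas of deriving the estimate from nilpotent Higgs fields, and
of producing these by multiplying nilpotent infinitesimal automorphisms by
$1$-forms, also come from \cite{BD}.

Their proof divides the stack of pairs $(E,s)$, $s\in H^0(\ad(E))$,
according to the semisimple part of $s$, and compares the pieces with the
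analogous stacks for Levi subgroups and their adjoint quotients. It then
invokes the isotropy of the global nilpotent cone, proved by Laumon
\cite{La} for vector bundles and by Faltings \cite[Theorem II.5]{Fa} and
Ginzburg \cite{Gi} in general, by means of reductions to a Borel subgroup.

Working with the linear space $N(E)$ shortens both steps. The first
becomes Proposition \ref{prop:lower}, a computation on a single bundle.
The second becomes Proposition \ref{prop:upper}, a linear form of the
isotropy theorem, for which Laumon's filtration by kernels suffices once
it is applied in the adjoint representation. Neither step changes the
structure group, which is why disconnected groups need no extra work.
\end{enumerate}
\end{remark}

\begin{thebibliography}{99}

\bibitem{AB} M. F. Atiyah and R. Bott, \emph{The Yang--Mills equations
over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A
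\textbf{308} (1983), 523--615.

\bibitem{BKV} D. Baraglia, M. Kamgarpour and R. Varma, \emph{Complete
integrability of the parahoric Hitchin system}, arXiv:1608.05454.

\bibitem{BD} A. Beilinson and V. Drinfeld, \emph{Quantization of Hitchin's
integrable system and Hecke eigensheaves}, preprint.

\bibitem{BR} I. Biswas and S. Ramanan, \emph{An infinitesimal study of the
moduli of Hitchin pairs}, J. London Math. Soc. (2) \textbf{49} (1994),
219--231.

\bibitem{DP} R. Donagi and T. Pantev, \emph{Langlands duality for Hitchin
systems}, Invent. Math. \textbf{189} (2012), 653--735.

\bibitem{Fa} G. Faltings, \emph{Stable $G$-bundles and projective
connections}, J. Algebraic Geom. \textbf{2} (1993), 507--568.

\bibitem{Fr} R. Fringuelli, \emph{Automorphisms of moduli spaces of
principal bundles over a smooth curve}, arXiv:2112.08750.

\bibitem{GGM} O. Garc\'ia-Prada, P. B. Gothen and I. Mundet i Riera,
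\emph{The Hitchin--Kobayashi correspondence, Higgs pairs and surface group
representations}, arXiv:0909.4487.

\bibitem{GO} O. Garc\'ia-Prada and A. Oliveira, \emph{Connectedness of
Higgs bundle moduli for complex reductive Lie groups}, Asian J. Math.
\textbf{21} (2017), 791--810; arXiv:1408.4778.

\bibitem{Gi} V. Ginzburg, \emph{The global nilpotent variety is
Lagrangian}, Duke Math. J. \textbf{109} (2001), 511--519.

\bibitem{He} J. Heinloth, \emph{Uniformization of $\mathcal G$-bundles},
Math. Ann. \textbf{347} (2010), 499--528.

\bibitem{Hi} N. J. Hitchin, \emph{The self-duality equations on a Riemann
surface}, Proc. London Math. Soc. (3) \textbf{55} (1987), 59--126.

\bibitem{La} G. Laumon, \emph{Un analogue global du c\^one nilpotent},
Duke Math. J. \textbf{57} (1988), 647--671.

\bibitem{LR} S. Lawton and D. Ramras, \emph{Covering spaces of character
varieties}, with an appendix by N.-K. Ho and C.-C. M. Liu, New York J.
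Math. \textbf{21} (2015), 383--416.

\bibitem{Li} J. Li, \emph{The space of surface group representations},
Manuscripta Math. \textbf{78} (1993), 223--243.

\bibitem{Ra} A. Ramanathan, \emph{Stable principal bundles on a compact
Riemann surface}, Math. Ann. \textbf{213} (1975), 129--152.

\bibitem{Sch} A. H. W. Schmitt, \emph{Geometric invariant theory and
decorated principal bundles}, Zurich Lectures in Advanced Mathematics,
European Mathematical Society, 2008.

\bibitem{Si} C. T. Simpson, \emph{Higgs bundles and local systems}, Publ.
Math. Inst. Hautes \'Etudes Sci. \textbf{75} (1992), 5--95.

\end{thebibliography}

\end{document}
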